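\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\qed}{\hfill$\Box$\bigskip}

\begin{document}

\title{A short proof of Bujt\'as's bound on the game domination number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bujt\'as proved that the game domination number $\gamma_g(G)$ of a graph of order $n$ and minimum degree at least $d\ge 4$ is at most $c_d\,n$, where $c_d$ is a quotient of two quartic polynomials in $d$. We give a short proof, based on a single double count of edges, of the stronger inequality
$$\gamma_g(G)\le \frac{3d+26}{12d+26}\;n.$$
With one further observation, the same count gives $\gamma_g(G)\le 7n/13$ for minimum degree at least 3, and $\gamma_g(G)\le n/2$ for minimum degree at least 4.

\bigskip
\noindent\textbf{AMS Subject Classification:} 05C57, 91A43, 05C69
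\end{abstract}

\section{Introduction}

This note concerns the length of the domination game of Bre\v{s}ar, Klav\v{z}ar and Rall \cite{BKR} on graphs of given minimum degree.

\subsection{Basic definitions}

All graphs are finite and simple. We write $\delta(G)$ for the minimum degree of $G$, and $N[v]$ for the set consisting of a vertex $v$ and its neighbors. The vertex $v$ \emph{dominates} the members of $N[v]$.

In the \emph{domination game} on $G$, Dominator and Staller play vertices in turn. Each move must dominate some vertex that no earlier move has dominated, and play stops when every vertex is dominated. Dominator wants few moves and Staller wants many. The number of moves under optimal play is the \emph{game domination number} $\gamma_g(G)$ if Dominator begins, and is denoted by $\gamma_g'(G)$ if Staller begins.

\subsection{Results}

Kinnersley, West and Zamani \cite{KWZ} conjectured that $\gamma_g(G)\le 3n/5$ for every graph of order $n$ without isolated vertices. Henning and Kinnersley \cite{HK} proved this for $\delta(G)\ge2$, and Versteegen \cite{V} proved it in general. For $\delta(G)\ge 2$, Bujt\'as, Ir\v{s}i\v{c} and Klav\v{z}ar \cite{BIK} conjectured the bound $\lceil n/2\rceil$, and Portier and Versteegen \cite{PV} obtained $(10n+1)/17$. For larger degrees, Bujt\'as \cite{B} proved the bound $34n/61$ when $\delta(G)=3$, and the following main theorem.

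\begin{Theorem}[Bujt\'as \cite{B}]\label{bujtas}
Every graph $G$ of order $n$ with $\delta(G)\ge d\ge4$ satisfies
$$\gamma_g(G)\le \frac{30d^4-56d^3-258d^2+708d-432}{90d^4-390d^3+348d^2+348d-432}\;n.$$
\end{Theorem}

The proof in \cite{B} uses four successive weightings of the vertices, with weights that are polynomials in $d$, and ten lemmas that treat five phases of the game separately. Our proof uses no weights and treats all phases at once. It gives a simpler bound, which is smaller for every $d\ge4$.

\begin{Theorem}\label{main}
Every graph $G$ of order $n$ with $\delta(G)\ge d\ge2$ satisfies
$$\gamma_g(G)\le \frac{3d+26}{12d+26}\;n.$$
\end{Theorem}

For small degrees a little more work gives the following.

\begin{Theorem}\label{small}
Let $G$ be a graph of order $n$. Then $\gamma_g(G)\le 3n/5$ if $\delta(G)\ge2$, $\gamma_g(G)\le 7n/13$ if $\delta(G)\ge3$, and $\gamma_g(G)\le n/2$ if $\delta(G)\ge4$.
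\end{Theorem}

The first of these bounds is the theorem of \cite{HK}, and the second improves $34n/61$. The third confirms the conjecture of \cite{BIK} for $\delta(G)\ge4$, which to our knowledge was known only for $\delta(G)\ge5$.

Several of our ingredients have appeared before. Dividing a greedy game into phases is the approach of \cite{B}. The particular greedy rule and phases used here, including the preference for undominated vertices, were used by Bujt\'as and Klav\v{z}ar \cite{BK} in a weighting argument for the ordinary domination number. Double counting between undominated and unplayed vertices underlies the greedy bound of Clark, Shekhtman, Suen and Fisher \cite{CSSF}, and was applied to the game by Bujt\'as, Ir\v{s}i\v{c}, Klav\v{z}ar and Xu \cite{BIKX}. Portier and Versteegen \cite{PV2} used linear programming to bound the length of the total domination game. What we add is to keep track of the edges with both ends undominated. This turns the double count into linear inequalities for the lengths of the phases, and the sum of four inequalities finishes the proof.

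No result from the literature is needed. Theorems~\ref{bujtas} and~\ref{main} are proved in Sections~\ref{prelim} and~\ref{general}. Sections~\ref{smalldeg} and~\ref{staller} contain Theorem~\ref{small} and a remark on $\gamma_g'$.

\section{Preliminaries}\label{prelim}

Throughout, $G$ has order $n$ and $\delta(G)\ge d\ge 2$, and Dominator begins.

\paragraph{White vertices and gains}
At any moment of the game, a vertex is \emph{white} if it is not yet dominated, and an edge is \emph{white} if both of its ends are white. A move \emph{destroys} an edge if the edge is white before the move but not after it. The \emph{gain} of a vertex $v$ is the number of white vertices in $N[v]$. Gains never increase, and a vertex that has been played has gain 0.

\paragraph{Dominator's strategy}
Dominator always plays a vertex of maximum gain, and he chooses a white one whenever some white vertex has maximum gain. We fix one game in which he follows this rule and Staller plays arbitrarily. Let $t$ be its length, and let $r=n-t$ be the number of vertices that are never played. It suffices to bound $t$.

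\paragraph{Phases}
A \emph{round} is a move of Dominator together with Staller's reply, if there is one. For $i\ge1$, \emph{Phase $i$} consists of the rounds in which Dominator plays a vertex of gain $i$; it may be empty. The phases occur in decreasing order of $i$, and during Phase $i$ all gains are at most $i$. Let $t_i$ be the number of moves in Phase $i$. Let $w_i$ be the number of vertices newly dominated by these moves, and let $e_i$ be the number of edges they destroy.

\begin{lem}\label{phase}
For every $i\ge1$,
$$w_i\ge \frac{i+1}{2}\,t_i \qquad\mbox{and}\qquad e_i\le (i-1)\Bigl(w_i-\frac{t_i}{2}\Bigr).$$
\end{lem}

\pf Dominator makes at least $t_i/2$ of the moves of Phase $i$. Each of his moves dominates $i$ new vertices, and each of Staller's dominates at least one. This gives the first inequality.

During Phase $i$, a white vertex has at most $i-1$ white neighbors, so a move of gain $g$ destroys at most $(i-1)g$ edges. The second inequality follows if each move of Dominator stays $i-1$ below this bound, that is, destroys at most $(i-1)^2$ edges. If he plays a white vertex $v$, then every destroyed edge is incident with one of the $i-1$ white neighbors of $v$, so there are at most $(i-1)^2$ such edges. If he plays a non-white vertex, then by his rule no white vertex has gain $i$. Each white vertex then has at most $i-2$ white neighbors, and at most $i(i-2)<(i-1)^2$ edges are destroyed. \qed

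\section{Graphs with given minimum degree}\label{general}

We now count the edges that leave the set of white vertices between two phases.

\begin{lem}\label{count}
For every $j$ with $1\le j\le d$,
$$\sum_{i=1}^{j}\bigl(d(i+1)+(i-1)(j-2i)\bigr)\,t_i\le 2jr.$$
\end{lem}

\pf Let $W$ be the set of white vertices at the moment when exactly the phases with index greater than $j$ have been played. Then $|W|=\sum_{i\le j}w_i$, and $W$ spans $\sum_{i\le j}e_i$ edges. At this moment all gains are at most $j$. So every vertex outside $W$ has at most $j$ neighbors in $W$, and the $t-\sum_{i\le j}t_i$ vertices already played have none. Counting the edges between $W$ and its complement from both sides, we get
\begin{equation}\label{edges}
d|W|-2\sum_{i\le j}e_i\;\le\; j\Bigl(n-|W|-t+\sum_{i\le j}t_i\Bigr),
\end{equation}
that is,
$$\sum_{i\le j}\bigl((d+j)w_i-2e_i-jt_i\bigr)\le jr.$$
We apply the two inequalities of Lemma~\ref{phase} to each term, noting that $d+j-2i+2>0$:
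\begin{align*}
(d+j)w_i-2e_i-jt_i&\ge (d+j-2i+2)\,w_i-(j-i+1)\,t_i\\
&\ge \tfrac12\bigl((d+j-2i+2)(i+1)-2(j-i+1)\bigr)\,t_i\\
&=\tfrac12\bigl(d(i+1)+(i-1)(j-2i)\bigr)\,t_i .
\end{align*}
This proves the lemma. \qed

\noindent\textbf{Proof of Theorem~\ref{main}.}
For $j=1$, $j=2$ and $j=d$, Lemma~\ref{count} gives
\begin{align}
d\,t_1&\le r,\label{one}\\
2d\,t_1+(3d-2)\,t_2&\le 4r,\label{two}\\
\sum_{i=1}^{d} i(d+1-i)\,t_i&\le dr.\label{three}
\end{align}
By Lemma~\ref{phase} we also have $\sum_i(i+1)t_i\le 2\sum_i w_i=2n$. Subtracting $2t$ yields
\begin{equation}\label{four}
\sum_{i\ge1}(i-1)\,t_i\le 2r.
\end{equation}
Add (\ref{one})--(\ref{four}) with the multipliers $4$, $1$, $3$ and $9$, respectively. The right-hand side is $(3d+26)r$. On the left, the coefficient of $t_i$ is
$$\begin{array}{ll}
4d+2d+3d=9d & \mbox{for } i=1,\\[2pt]
(3d-2)+6(d-1)+9=9d+1 & \mbox{for } i=2,\\[2pt]
3i(d+1-i)+9(i-1)\ge 9(d+1-i)+9(i-1)=9d & \mbox{for } 3\le i\le d,\\[2pt]
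9(i-1)\ge 9d & \mbox{for } i>d.
\end{array}$$
Hence $9d\,t\le(3d+26)(n-t)$, which is the required bound. \qed

\noindent\textbf{Proof of Theorem~\ref{bujtas}.}
Let $a$ and $s$ be the numerator and the denominator of the fraction in Theorem~\ref{bujtas}, and put $x=d-4\ge0$. Expanding gives
\begin{align*}
s&=90x^4+1050x^3+4308x^2+7452x+4608>0,\\
(12d+26)a-(3d+26)s&=2d\,(45x^4+189x^3+220x^2+56x+16)>0.
\end{align*}
Thus $(3d+26)/(12d+26)<a/s$, and Theorem~\ref{main} applies. \qed

\section{Graphs of small minimum degree}\label{smalldeg}

The count (\ref{edges}) allows every dominated but unplayed vertex to have $j$ neighbors in $W$. Many of the vertices dominated in Phase $j+1$ have fewer, which gives an extra term.

\begin{lem}\label{extra}
For every $j$ with $1\le j\le d$,
\begin{equation}
\sum_{i=1}^{j}\bigl(d(i+1)+(i-1)(j-2i)\bigr)\,t_i+j\,t_{j+1}\le 2jr. \tag{$I_j$}
\end{equation}
\end{lem}

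\pf Call a vertex \emph{light} if it was first dominated in Phase $j+1$, has not been played, and has gain at most $j-1$. A light vertex stays light until it is played. Suppose that $v$ is played in Phase $j+1$ and newly dominates a vertex $u\ne v$. Then $u$ becomes light in each of the following cases.
\begin{itemize}
\item[$(i)$] The vertex $v$ was white when the phase began. Indeed, $N[u]$ then contained at most $j+1$ white vertices, and two of them, $u$ and $v$, are now dominated.
\item[$(ii)$] The vertex $v$ is a non-white vertex played by Dominator. Indeed, by his rule $u$ had gain at most $j$ before the move, and $u$ itself is now dominated.
\end{itemize}
So each move of Dominator in this phase creates at least $j$ light vertices. He never plays a light vertex, since his moves have gain $j+1$. If Staller plays a light vertex $v$, then the move newly dominates some $u\neq v$, and $u$ becomes light by $(i)$. Thus Staller cannot reduce the number of light vertices, and there are at least $jt_{j+1}/2$ of them when the phase ends.

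In the proof of Lemma~\ref{count}, these vertices are unplayed, lie outside $W$, and have at most $j-1$ neighbors in $W$. We may therefore subtract $jt_{j+1}/2$ from the right-hand side of (\ref{edges}), and the rest of that proof gives $(I_j)$. \qed

\noindent\textbf{Proof of Theorem~\ref{small}.}
Write $(J)$ for inequality (\ref{four}), and form the following sums.
\begin{center}
\begin{tabular}{|c|l|l|c|}\hline
$d$ & Sum & Coefficients of $t_1,\dots,t_6$ & Right side\\ \hline\hline
2 & $(I_1)+(I_2)+3(J)$ & $8,\ 8,\ 8,\ 9,\ 12,\ 15$ & $12r$\\ \hline
3 & $(I_1)+(I_3)+3(J)$ & $12,\ 12,\ 12,\ 12,\ 12,\ 15$ & $14r$\\ \hline
4 & $2(I_1)+(I_2)+2(I_4)+8(J)$ & $40,\ 44,\ 42,\ 40,\ 40,\ 40$ & $40r$\\ \hline
\end{tabular}
\end{center}
For $i\ge6$ the coefficient of $t_i$ comes from $(J)$ alone and increases with $i$. Hence $8t\le12r$, $12t\le14r$ and $40t\le40r$, respectively. Since $r=n-t$, these are the three stated bounds. \qed

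\section{Concluding remark on games started by Staller}\label{staller}

Suppose that Staller begins. We count the opening move in $t$ but assign it to no phase, so that $\sum_i t_i=t-1$. Lemmas~\ref{phase} and~\ref{count} hold with the same proofs. The opening move dominates at least $d+1$ vertices, so $\sum_i w_i\le n-d-1$, and the right-hand side of (\ref{four}) improves to $2r-2d$. The sum formed in the proof of Theorem~\ref{main} now gives $9d(t-1)\le(3d+26)r-18d$. Therefore
$$\gamma_g'(G)\le\frac{(3d+26)\,n-9d}{12d+26}$$
whenever $\delta(G)\ge d\ge2$.

\end{document}
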